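\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\qbar}{{\bar\Q}}
\newcommand{\sE}{{}^{\sigma}\!E}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Jacobians and Weil restrictions of $\GL_2$-type]
{Jacobians and Weil restrictions among abelian surfaces of $\GL_2$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

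\thanks{2020 {\em Mathematics Subject Classification.} Primary 11G10, 14H40;
Secondary 11G05.}

\keywords{Abelian surfaces, split polarizations, real multiplication,
quadratic $\Q$-curves}

\begin{abstract}
A theorem of Gonz\'alez, Gu\`ardia and Rotger counts the principal
polarizations over $\Q$ on an abelian surface of $\GL_2$-type, and asserts
that a surface with two classes of them is a Jacobian. We show by explicit
examples that the last assertion is false in general. We give a short proof
of the theorem for every surface for which it is true, and the same argument
determines all the exceptions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A smooth projective curve can be recovered from its polarized
Jacobian. Once the polarization is forgotten, an abelian surface may come from
several curves of genus two, as Humbert observed, or from none, as Hayashida
and Nishi \cite{HaNi} showed for certain products of elliptic curves with
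complex multiplication.

Gonz\'alez, Gu\`ardia and Rotger \cite{GGR} studied this matter for abelian
surfaces $A/\Q$ of $\GL_2$-type, that is, with $\End_\Q A$ an order in a
quadratic field. Their Theorem 1.1 says that a principally polarizable $A$ has
one or two classes of principal polarizations over $\Q$, depending on the
units of this order. When there are two, it further asserts that $A$ is either
the Jacobian of two nonisomorphic curves over $\Q$, or both a Jacobian and the
Weil restriction of an elliptic curve over a quadratic field.\footnote{All
statements and numbers quoted from \cite{GGR} refer to its arXiv version. We
have not compared it with the journal version.}

Our purpose is to give a simpler proof. However, {\em the theorem cannot be
proved as stated, because its last assertion has counterexamples}. We
therefore prove the count in full, and we prove the last assertion in exactly
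the cases where it holds.

To describe the exceptions, let $E$ be an elliptic curve over a quadratic field
$K$ such that $\End_\Q(\Res_{K/\Q}E)$ is a real quadratic order with no unit
of negative norm. This order is $\Z[\sqrt n]$, where $n$ is the least degree of
a $K$-isogeny from $E$ to its conjugate (Lemma \ref{ring}). Let
$a+b\sqrt n>1$ be its fundamental unit.

\begin{definition}\label{exc}
The curve $E$ is {\em exceptional} if one of the following holds:
\begin{itemize}
\item[(E1)] $b$ is even;
\item[(E2)] $j(E)\in\Q$, $n\equiv 3\pmod 4$ and
$\End_\qbar E\simeq\Z[(1+\sqrt{-n})/2]$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $A/\Q$ be an abelian surface with a principal polarization over $\Q$.
Suppose that $R=\End_\Q A$ is an order in a quadratic field.
\begin{enumerate}
\item If $R$ is imaginary or has a unit of negative norm, all principal
polarizations on $A$ over $\Q$ are $\Q$-isomorphic.

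\item In the remaining case they form exactly two $\Q$-isomorphism classes,
and exactly one of the following occurs, all isomorphisms being over $\Q$.
\begin{itemize}
\item[(i)] $A$ is not the Weil restriction of an elliptic curve over a
quadratic field. Then $A\simeq J(C)\simeq J(C')$ for two nonisomorphic curves
$C,C'/\Q$ of genus two.
\item[(ii)] $A\simeq\Res_{K/\Q}E$ with $E$ not exceptional. Then also
$A\simeq J(C)$ for a curve $C/\Q$ of genus two.
\item[(iii)] $A\simeq\Res_{K/\Q}E$ with $E$ exceptional. Then both classes come
from Weil restrictions, and $A$ is not the Jacobian of a curve over $\Q$.
\end{itemize}
\end{enumerate}
\end{theorem}

The statement in \cite{GGR} omits case (iii). The application made there to
infinitely many surfaces which are both Jacobians and Weil restrictions is not
affected (Remark \ref{survive}).

In section \ref{pol} we count the polarizations and show that each comes from
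a curve over $\Q$ or from a Weil restriction. The count is the standard one
and is the same as in \cite{GGR}. For the descent of the curve, \cite{GGR}
distinguishes cases according to its automorphism group and appeals to
theorems of Mestre and of Cardona and Quer. We only observe that the
translations between conjugate theta divisors, which already appear in their
proof, form a descent datum.

Section \ref{weil} contains the main point. The second polarization on a Weil
restriction is split precisely when the product polarization has a suitable
involution congruent to the fundamental unit modulo $2$. Such an involution is
a diagonal or an antidiagonal matrix, and these two shapes give (E1) and (E2).
This replaces the study of fields of complex multiplication and of period
lattices in \cite[Proposition 3.7]{GGR}.

In the last section we show that case (iii) occurs, for instance for
$$
E:\ y^2=x^3-2-5\sqrt{-2},
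$$
and also for infinitely many curves without complex multiplication.

We know of no other proof or earlier correction of the theorem, but several
ingredients are known. The descent of the curve can also be deduced from the
precise form of Torelli's theorem, as Serre explains in \cite{Se}. The torsor
of theta divisors is a standard tool (see for example \cite{BeRi}), and the
Galois action on the factors of a principally polarized variety is treated in
general in \cite{JKP}. Splitting by symmetric idempotents is classical
\cite[\S5.3]{BiLa}, and Lemma \ref{ring} is an integral form of a computation
of Ribet \cite[\S7]{Ri}. Over an algebraically closed field, principal
polarizations on products of elliptic curves were studied in \cite{HaNi}, by
Lange \cite{La} and by Kani \cite{Ka}. The results of \cite{HaNi} and
\cite{Ka} on products containing no curve of genus two are the closest
precedents of case (iii). They confirm our examples, but our proofs do not use
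them.

\section{Principal polarizations over $\Q$}\label{pol}

\subsection{Classical facts}
Curves are smooth, projective and geometrically connected. For a number field
$k$ we write $G_k=\Gal(\qbar/k)$. We view a principal polarization on an
abelian surface $A$ as an isomorphism $\lambda:A\to\hat A$. Its Rosati
involution is $x^\dagger=\lambda^{-1}\hat x\lambda$, and its {\em theta
divisors} are the effective divisors on $A_\qbar$ which induce it. Besides
Galois descent, Dirichlet's unit theorem and the basic theory of elliptic
curves, the proof of Theorem \ref{main} uses three facts over $\qbar$.

\begin{itemize}
\item[(F1)] The involution $\dagger$ is positive. The principal polarizations
on $A$ are the maps $\lambda u$, where $u=u^\dagger$ is an automorphism with
positive eigenvalues \cite[\S\S5.1--5.2]{BiLa}.

\item[(F2)] The group $A(\qbar)$ acts simply transitively, by translation, on
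the theta divisors of $\lambda$. (This expresses that $\lambda$ is bijective
and that a line bundle inducing it has $h^0=1$.)

\item[(F3)] For a theta divisor $\Theta$ there are two possibilities. Either
$\Theta$ is a curve of genus two and its inclusion induces an isomorphism of
polarized surfaces $J(\Theta)\to(A,\lambda)$, or $(A,\lambda)$ is the polarized
product of two elliptic subgroups $E_1,E_2$ and $\Theta$ is a translate of
$E_1\cup E_2$ (Weil \cite{We}; see \cite[\S11.8]{BiLa}).
\end{itemize}
In the second case of (F3) we call $\lambda$ {\em split}.

Until the end of section \ref{weil}, $A$ and $R$ are as in Theorem \ref{main},
and $\lambda$ is a principal polarization on $A$ over $\Q$.

\subsection{The number of classes}

\begin{proposition}\label{count}
If $R$ is imaginary or has a unit of negative norm, every principal
polarization over $\Q$ is $\Q$-isomorphic to $\lambda$. Otherwise there are
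exactly two classes, those of $\lambda$ and $\lambda\varepsilon$, where
$\varepsilon>1$ is the fundamental unit of $R$.
\end{proposition}

\begin{proof}
The Rosati involution preserves $R$ and, being positive, acts on it as complex
conjugation. By (F1), the principal polarizations over $\Q$ are thus the
$\lambda u$ with $u\in R^*$ real and totally positive. If $R$ is imaginary,
then $u=1$. If $R$ is real, the pullback of $\lambda u$ by $v\in R^*$ is
$\hat v\lambda uv=\lambda uv^2$. So the classes correspond to the totally
positive elements of $R^*=\pm\varepsilon^\Z$ modulo $\varepsilon^{2\Z}$. These
elements form the group $\varepsilon^{2\Z}$ if $\varepsilon$ has norm $-1$,
and $\varepsilon^\Z$ if it has norm $1$.
\end{proof}

\subsection{Descent}

\begin{proposition}\label{descent}
If $\lambda$ is not split, $(A,\lambda)$ is $\Q$-isomorphic to the polarized
Jacobian of a curve $C/\Q$ of genus two. If $\lambda$ is split, it is
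$\Q$-isomorphic to $\Res_{K/\Q}E$ with the product polarization, for an
elliptic curve $E$ over a quadratic field $K$.
\end{proposition}

\begin{proof}
Fix a theta divisor $\Theta$. Its Galois conjugates are theta divisors of
$\lambda$ as well. By (F2), for each $\tau\in G_\Q$ there is a unique
$P_\tau\in A(\qbar)$ with $\Theta={}^\tau\Theta+P_\tau$. By uniqueness, the
map $\tau\mapsto P_\tau$ is locally constant and
$P_{\rho\tau}=P_\rho+{}^\rho P_\tau$.

Suppose that $\lambda$ is not split. The last identity says that the
translations ${}^\tau\Theta\to\Theta$ are a descent datum. Hence there are a
curve $C/\Q$ and an isomorphism $g:C_\qbar\to\Theta$ with
$g={}^\tau g+P_\tau$ for all $\tau$. By (F3), the map
$$
J(C)\longrightarrow A,\qquad
\Big[\sum m_iQ_i\Big]\longmapsto\sum m_i\,g(Q_i)
$$
is an isomorphism of polarized surfaces. Since $\sum m_i=0$, it does not
change when $g$ is translated. It is therefore defined over $\Q$.

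Suppose that $\lambda$ is split. Since ${}^\tau\Theta$ is a translate of
$\Theta$, the group $G_\Q$ permutes the subgroups $E_1,E_2$ of (F3). It cannot
fix both, for then the projector onto $E_1$ would be a nontrivial idempotent
of the domain $R$. So $E_1$ is defined over a quadratic field $K$ and $E_2$ is
its conjugate. The projection $A_K\to E_1$ induces a map
$A\to\Res_{K/\Q}E_1$ over $\Q$, which over $K$ is the polarized isomorphism
$A_K\simeq E_1\times E_2$.
\end{proof}

\section{Weil restrictions of real $\GL_2$-type}\label{weil}

In this section, except in the final proof, $R$ is real and $x\mapsto x'$ is
its nontrivial automorphism. For two homomorphisms over $\qbar$, we write
$f\equiv g$ when $f-g$ is twice a homomorphism.

\subsection{The ring of endomorphisms}
Let $A=\Res_{K/\Q}E$ and $\Gal(K/\Q)=\langle\sigma\rangle$. Then
$A_K=E\times\sE$, and we write endomorphisms of $A$ as $2\times2$ matrices.
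The Rosati involution of the product polarization transposes a matrix and
replaces each entry $f$ by its dual $\hat f$. Taking Galois invariants gives
\begin{equation}\label{matrices}
\End_\Q A=\left\{
\begin{pmatrix} m&{}^\sigma\nu\\ \nu&{}^\sigma m\end{pmatrix}:\
m\in\End_KE,\ \nu\in\Hom_K(E,\sE)\right\}.
\end{equation}

\begin{lemma}\label{ring}
We have $\End_KE=\Z$ and $\Hom_K(E,\sE)=\Z\mu$, where $\mu$ is an isogeny not
divisible over $\qbar$ by any integer greater than $1$. Its degree $n$ is not
a square, and
$$
R=\Z[\beta],\qquad
\beta=\begin{pmatrix}0&\hat\mu\\ \mu&0\end{pmatrix},\qquad \beta^2=n.
$$
\end{lemma}

\begin{proof}
The ring $\End_KE$ embeds in the real order $R$, so it is $\Z$. As $R$ has
rank two, $\Hom_K(E,\sE)$ has a single generator $\mu$. If $\mu=k\nu$ over
$\qbar$, then $\nu$ is $G_K$-invariant because groups of homomorphisms are
torsion free, so $k=\pm1$. Put $n={}^\sigma\mu\,\mu\in\Z$. The matrix in
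\eqref{matrices} with $m=0$ and $\nu=\mu$ generates $R$ and has square $n$.
Hence $n$ is positive and not a square. Taking degrees gives $n=\deg\mu$, so
${}^\sigma\mu=\hat\mu$.
\end{proof}

\subsection{Split polarizations}

\begin{lemma}\label{involution}
Let $u\in R^*$ be totally positive, and let $\dagger$ be the Rosati involution
of $\lambda$. Then $\lambda u$ is split if and only if some
$t\in\End_\qbar A$ satisfies
\begin{equation}\label{conditions}
t^\dagger=t,\qquad t^2=1,\qquad tx=x't\ \ (x\in R),\qquad t\equiv u.
\end{equation}
\end{lemma}

\begin{proof}
First let $u=1$. If $\lambda$ is split, write $(A,\lambda)$ as a Weil
restriction by Proposition \ref{descent}. Then
$t=\operatorname{diag}(1,-1)$ anticommutes with the generator $\beta$ of Lemma
\ref{ring}, and so satisfies \eqref{conditions}. Conversely, given $t$, the
endomorphism $e=(1+t)/2$ is an idempotent with $e^\dagger=e$. It is neither $0$
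nor $1$, because $t$ does not commute with $R$. Thus $A=eA\times(1-e)A$ is a
product of elliptic curves. It is a polarized product because
$\hat e\lambda(1-e)=\lambda e(1-e)=0$.

For general $u$, apply this case to $\lambda u$, whose Rosati involution is
$x\mapsto u^{-1}x^\dagger u$. We find that $\lambda u$ is split if and only if
some $s$ satisfies
$$
s^\dagger u=us,\qquad s^2=1,\qquad sx=x's\ \ (x\in R),\qquad s\equiv1.
$$
Since $u^\dagger=u$ and $uu'=1$, the substitution $t=us$ turns these
conditions into \eqref{conditions}.
\end{proof}

\begin{proposition}\label{second}
Let $A=\Res_{K/\Q}E$, let $\lambda$ be the product polarization, and suppose
that the fundamental unit $\varepsilon=a+b\beta$ of $R$ has norm $1$. Then
$\lambda\varepsilon$ is split if and only if $E$ is exceptional.
\end{proposition}

\begin{proof}
We must decide when \eqref{conditions} has a solution for $u=\varepsilon$.
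Recall that $a^2-nb^2=1$. If $b$ is even, then $a$ is odd and
$t=\operatorname{diag}(1,-1)$ is a solution. So let $b$ be odd. We show that a
solution exists if and only if (E2) holds.

Suppose that $t$ is a solution. Since $t^\dagger=t$ and $t^2=1$,
$$
t=\begin{pmatrix}p&\hat\phi\\ \phi&q\end{pmatrix},\qquad p,q\in\Z,\qquad
p^2+\deg\phi=q^2+\deg\phi=1.
$$
From $t\equiv\varepsilon$ we get $\phi\equiv\mu\not\equiv0$. Hence $p=q=0$ and
$\phi:E\to\sE$ is an isomorphism over $\qbar$, so that $j(E)\in\Q$. Put
$\alpha=\hat\phi\mu\in\End_\qbar E$, an element of degree $n$. Multiplying
the matrices gives
\begin{equation}\label{trace}
t\beta+\beta t=\alpha+\hat\alpha\in\Z.
\end{equation}
The left side vanishes, so $\alpha^2=-n$. Moreover
$\alpha\equiv\hat\phi\phi=1$. Therefore $\eta=(1+\alpha)/2$ is an endomorphism
of $E$, of degree $(1+n)/4$, and $n\equiv3\pmod4$. If $f$ is the index of
$\Z[\eta]$ in the quadratic order $\End_\qbar E$, then
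$\eta\in\Z+f\End_\qbar E$. So $f$ divides $\eta-\hat\eta=\alpha$, and hence
also $\mu=\phi\alpha$. Thus $f=1$, and (E2) holds.

Conversely, assume (E2). Choose an isomorphism $\phi:E\to\sE$ over $\qbar$ and
put $\alpha=\hat\phi\mu$, again of degree $n$. We claim that we may assume
$\alpha+\hat\alpha=0$. If $n=3$, then $\alpha$ is a unit times $\sqrt{-3}$, and
it suffices to compose $\phi$ with an automorphism of $E$. If $n>3$, then
$\Aut_\qbar E=\{\pm1\}$, so each $\tau\in G_K$ sends $\phi$ to $\pm\phi$ and
$\alpha$ to $\pm\alpha$. As $n$ is not a square, $\alpha\notin\Z=\End_KE$, so
the minus sign occurs. Since $\tau$ fixes the integer $\alpha+\hat\alpha$, the
claim follows.

Now $\alpha=\pm\sqrt{-n}\equiv1$, whence $\mu\equiv\phi$. Also $a$ is even,
since $n$ and $b$ are odd. Therefore the symmetric involution
$$
t=\begin{pmatrix}0&\hat\phi\\ \phi&0\end{pmatrix}
$$
satisfies $t\equiv\beta\equiv\varepsilon$. The identity \eqref{trace} holds as
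before and shows that $t$ anticommutes with $\beta$. So $t$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{count} gives (1) and the number of classes in (2). Suppose
that there are two classes.

If $A$ is not a Weil restriction, Proposition \ref{descent} shows that neither
class is split and that they come from curves $C,C'/\Q$. An isomorphism
$C\simeq C'$ over $\Q$ would induce one between the polarized Jacobians and
identify the two classes. This proves (i).

If $A\simeq\Res_{K/\Q}E$, take for $\lambda$ the product polarization, so that
the other class is that of $\lambda\varepsilon$. If $E$ is not exceptional,
$\lambda\varepsilon$ is not split by Proposition \ref{second}, and Proposition
\ref{descent} gives (ii). If $E$ is exceptional, both classes are split, and
so come from Weil restrictions. The canonical polarization of the Jacobian of
a curve over $\Q$ is defined over $\Q$ and has an irreducible theta divisor,
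so it lies in neither class. This proves (iii), and shows also that (ii) and
(iii) exclude each other.
\end{proof}

\begin{remark}\label{survive}\rm
In (E2) the order has class number one, so $n$ is one of $3$, $7$, $11$, $19$,
$27$, $43$, $67$, $163$. This list was not needed above. In
\cite[Corollary 3.10]{GGR}, the theorem is applied only to curves without
complex multiplication with $n=3$ or $7$. The fundamental units are then
$2+\sqrt3$ and $8+3\sqrt7$, so those curves fall under case (ii).
\end{remark}

\section{Explicit counterexamples}\label{examples}

Throughout this section $K=\Q(\sqrt{-2})$. We write $\omega$ and
$\omega_\sigma$ for the differential $dx/y$ on $E$ and on $\sE$. Suppose that
$\End_KE=\Z$ and that $\mu:E\to\sE$ is a cyclic isogeny with
$\mu^*\omega_\sigma=c\,\omega$ and $c\in K$. In characteristic zero a
homomorphism is determined by its action on differentials. Hence $\mu$ is
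defined over $K$ and ${}^\sigma\mu\,\mu=n$, where $n=\Norm_{K/\Q}(c)$. Being
cyclic, $\mu$ generates the rank one group $\Hom_K(E,\sE)$. If $n$ is not a
square, \eqref{matrices} gives
$$
\End_\Q(\Res_{K/\Q}E)=\Z[\sqrt n].
$$
We shall take $n=3$ and $n=6$. Neither ring has a unit of norm $-1$, because
$-1$ is not a square modulo $3$.

\subsection{A Weil restriction which is not a Jacobian}
Let $c=1+\sqrt{-2}$, which has norm $3$, and let
$$
E:\ y^2=x^3+\delta,\qquad \delta=\sqrt{-2}\,c^3=-2-5\sqrt{-2}.
$$
Then ${}^\sigma\delta=-27\delta/c^6$. The identity
$$
(x^3+\delta)(x^3-8\delta)^2=(x^3+4\delta)^3-27\delta x^6
$$
shows that
$$
\mu(x,y)=\left(\frac{x^3+4\delta}{c^2x^2},\
\frac{y\,(x^3-8\delta)}{c^3x^3}\right)
$$
is an isogeny $E\to\sE$ of degree $3$. Differentiating gives
$\mu^*\omega_\sigma=c\,\omega$. We have $j(E)=0$ and
$\End_\qbar E=\Z[(1+\sqrt{-3})/2]$, while $\End_KE=\Z$ because
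$\sqrt{-3}\notin K$.

Thus $A=\Res_{K/\Q}E$ has $\End_\Q A=\Z[\sqrt3]$, and $E$ satisfies (E2). By
Theorem \ref{main}, $A$ has two classes of principal polarizations over $\Q$
and is not a Jacobian over $\Q$. This contradicts \cite[Theorem 1.1]{GGR}.
Independently, \cite{HaNi} shows that a product of two elliptic curves with
this ring of endomorphisms is not a Jacobian even over $\qbar$. The example
also contradicts the assertion in \cite[Lemma 3.6]{GGR} that the $j$-invariant
must be irrational.

\subsection{Infinitely many examples without complex multiplication}
Consider the rational function
$$
j(h)=\frac{(h+6)^3(h^3+18h^2+84h+24)^3}{h\,(h+8)^3(h+9)^2}.
$$
By the classical parametrization of $X_0(6)$ and of its Fricke involution
\cite[\S3]{Ma}, for $h\ne0,-8,-9$ the elliptic curves with invariants $j(h)$
and $j(72/h)$ are linked by a cyclic isogeny of degree $6$.

The field $K$ has infinitely many elements of norm $72$, namely the
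$h=6\sqrt{-2}\,z/{}^\sigma z$ with $z\in K^*$. It contains only finitely many
invariants of curves with complex multiplication, so infinitely many of these
$j(h)$ belong to curves without it. One example is $h=6\sqrt{-2}$: here $h+9$
has norm $9\cdot17$, and the numerator of $j(h)$ is congruent to $3^6$ modulo
$h+9$, so $j(h)$ is not integral.

Fix such an $h$ and a curve $E:y^2=f(x)$ over $K$ with invariant $j(h)$. Since
${}^\sigma h=72/h$, there is a cyclic isogeny $\mu:E\to\sE$ of degree $6$ over
$\qbar$, unique up to sign. Write $\mu^*\omega_\sigma=c\,\omega$. By
uniqueness, $c^2\in K$. Extending $\sigma$ to $\qbar$, we have
${}^\sigma\mu\,\mu=\pm6$, so $c^2$ has norm $36$. Replacing $E$ by its twist
$dy^2=f(x)$, with $d\in K^*$, multiplies $c^2$ by ${}^\sigma d/d$. By Hilbert's
Theorem 90 we can therefore arrange that $c^2=(2+\sqrt{-2})^2$. Then $c$ lies
in $K$ and has norm $6$.

For this twist, $A=\Res_{K/\Q}E$ has $\End_\Q A=\Z[\sqrt6]$, with fundamental
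unit $5+2\sqrt6$. So (E1) holds, and $A$ is not a Jacobian over $\Q$. This
agrees with \cite{Ka}, where $6$ is one of the minimal isogeny degrees for
which a product of two elliptic curves without complex multiplication contains
no curve of genus two.

\begin{remark}\rm
In these examples one can see directly why \cite[Proposition 3.7]{GGR} fails.
That proposition asserts that $A$ determines $E$ up to conjugation. Let
$H\subset\ker\mu$ be the subgroup of order $2$. Since $2+\sqrt6$ generates the
ideal $(2,\sqrt6)$, its kernel on $A$ is $H\times{}^\sigma H$. Hence
$A\simeq\Res_{K/\Q}(E/H)$. But $E/H$ is $2$-isogenous to $E$ and $3$-isogenous
to $\sE$, so it is isomorphic to neither.

The error is in the last step of the proof in \cite{GGR}. There
$\Lambda/\Lambda_\beta$ is cyclic of order $n$, $d$ divides $n$, and the index
of $n\Lambda+d\Lambda_\beta$ in $d\Lambda+\Lambda_\beta$ is said to be $dn$. In
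a basis of $\Lambda$ with $\Lambda_\beta=\langle e_1,ne_2\rangle$, these
lattices are $\langle de_1,ne_2\rangle$ and $\langle e_1,de_2\rangle$. The
index is thus $n$ for every $d$, and one cannot conclude that $d=1$.
\end{remark}

\end{document}
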